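\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\adj}{\mathrm{adj}\,}
\newcommand{\re}{\mathrm{Re}\,}
\begin{document}

\begin{center}
{\Large\bf Constraining squark mass matrices from $K$ and $B$ mixing\\[1mm]
to all orders in the mass insertions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\hrule\vskip 3mm
\begin{center}{\small\bf Abstract}\end{center}
We derive bounds on the left--left squark mass insertions which hold to all orders in the insertions, for any squark spectrum, and with all three insertions present with arbitrary phases. The one--loop chargino, neutralino and gluino contributions to $K$, $B_d$ and $B_s$ mixing are shown to factorize exactly. This gives the inequality $|C_K|+|C_{B_d}|\geq\K\,(|\Delta_{12}|^2+|\Delta_{13}|^2)$ and its two permutations. We determine the best possible constant $\K$ as a function of the physical masses, and the mass ranges in which it stays away from zero. If the wino is at least six times lighter than the left--handed squarks, $\K$ is positive for every gluino mass and all gaugino phases. We also show that $B_d$ mixing alone gives no inequality of this kind for the chargino box.
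\vskip 3mm\hrule

\section{Introduction}

Neutral meson mixing has long been one of the best probes of particles too heavy to be produced. In the standard model (SM) it is suppressed by a loop factor and by the Cabibbo--Kobayashi--Maskawa (CKM) angles, and the data leave only a modest margin for further contributions \cite{utfit,charles}. In supersymmetric (SUSY) models the squark mass matrices are new sources of flavour and CP violation, and they are therefore restricted by these measurements.

The restrictions are usually expressed in the mass insertion approximation (MIA) \cite{hkr,ggms}. The amplitude is expanded to lowest order in the off--diagonal entries $\Delta_{ij}=\tilde m^2\delta_{ij}$ around a common squark mass $\tilde m$, and the entries are then bounded one at a time. This was done for gluino exchange in Refs.~\cite{ggms,becirevic}, and for chargino exchange in the kaon system in Ref.~\cite{kl}. Gabrielli and Khalil \cite{gk} treated chargino exchange in $B_d-\bar B_d$ mixing. Their strongest limits concern the left--left (LL) insertion between the first and third generations, and range from about $0.1$ to $0.5$.

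Much has been added since. The full one--loop amplitudes are available in the mass basis \cite{abg}, and so are the next--to--leading order (NLO) strong corrections \cite{virto}. Non--degenerate and hierarchical spectra were studied in Refs.~\cite{raz,gnr}, and the expansion in the insertions was formulated at arbitrary order in Ref.~\cite{fet}. The bounds have been updated and explored in numerical scans \cite{anatomy,mcmc}. Crivellin and Davidkov \cite{cd} stressed that $SU(2)_L$ invariance ties the chargino boxes to the gluino and neutralino ones, and found regions where the sum cancels. In Refs.~\cite{bgnp,gmp} several observables were combined into bounds that are insensitive to the direction of new physics in flavour space. There the Wilson coefficient is the square of an element of one Hermitian matrix, which for three squarks of different masses is true only at lowest order.

To our knowledge, an analytic bound valid for a general three--generation mass matrix is still lacking. There are two reasons to want one. First, for TeV squarks the limits on $\delta_{ij}$ are not small, so the expansion used to derive them is not under control. Second, $\Delta_{13}$ interferes with $\Delta_{12}\Delta_{23}$, and a limit on a single insertion does not tell us how far the cancellation can go.

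In this paper we solve this problem for the LL sector at one loop. Denoting by $C_K$ and $C_{B_d}$ the complete gaugino contributions to the Wilson coefficients, we prove that
\be
|C_K|+|C_{B_d}|\;\geq\;\K\left(|\Delta_{12}|^2+|\Delta_{13}|^2\right),
\label{intro}
\ee
whatever the value of $\Delta_{23}$, and similarly for the other two pairs of mesons. The constant $\K$ depends only on the gauge couplings, the gaugino masses and the squark mass eigenvalues, and it cannot be improved. For the chargino box, when the squared squark masses lie within a factor three of each other, a simple rule follows. The MIA coefficient of Ref.~\cite{gk}, evaluated at the \emph{heaviest} squark mass, may be used in Eq.~(\ref{intro}) to all orders.

The plan of the paper is the following. In section 2 we collect the box contributions and resum the insertions. In section 3 we derive the bounds and prove that they are optimal. Section 4 deals with a light wino and a gluino of arbitrary mass. Three classes of squark spectra are discussed in section 5, and section 6 contains our conclusions.

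\section{Supersymmetric contributions to $\Delta F=2$ transitions}

Let $\M$ be the positive Hermitian $3\times3$ squared mass matrix of the squark doublets, in the basis where the down--quark masses are diagonal. We write $\Delta_{ij}=\M_{ij}$ for $i\neq j$, and
\be
\M=U\,\mathrm{diag}(z_1,z_2,z_3)\,U^\dagger,\qquad z_a=m_a^2,\qquad 0<z_1\leq z_2\leq z_3 .
\ee
The gaugino boxes generate
\be
H_{\rm eff}=\sum_{i<j}C_{ij}\,(\bar d_{iL}\gamma_\mu d_{jL})^2+{\rm h.c.},
\qquad (C_{12},C_{13},C_{23})=(C_K,C_{B_d},C_{B_s}).
\ee

We work at one loop and assume that the right--handed down squarks conserve flavour. We neglect the bottom Yukawa coupling and the effects of electroweak breaking in the loop, including left--right mixing. The higgsino and charged Higgs boxes are then independent of $\M$. If they are not negligible, their moduli should be added to the experimental limits used below. The QCD evolution of $C_{ij}$ is multiplicative \cite{becirevic}, so we compare with the data at the SUSY scale.

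After a Wick rotation, with $t$ the squared Euclidean loop momentum, each box has the form (see e.g.\ Ref.~\cite{gnr})
\be
C_{ij}=\sum_{a,b}U_{ia}U^*_{ja}U_{ib}U^*_{jb}\int_0^\infty\!\frac{W(t)\,dt}{(t+z_a)(t+z_b)}
=\int_0^\infty\! dt\,W(t)\left[(t+\M)^{-1}_{ij}\right]^2 .
\label{master}
\ee
The kernel $W$ is real, bounded and independent of flavour. These are the only properties needed for our main inequality. For later use we define
\be
T(z,z')=\int_0^\infty\!\frac{W(t)\,dt}{(t+z)^2(t+z')^2},\qquad F(z)=T(z,z).
\label{TF}
\ee
In this notation the MIA reads $C_{ij}\simeq F(\tilde m^2)\Delta_{ij}^2$.

\subsection{Gluino and neutralino contributions}

For the complex gaugino masses $M_A$, $A=1,2,3$, we introduce
\be
\gamma_A=\frac{t}{t+|M_A|^2},\qquad \sigma_A=\frac{\sqrt t\,M_A}{t+|M_A|^2},\qquad
|\sigma_A|^2=\gamma_A(1-\gamma_A).
\ee
The known gluino, neutral wino and mixed boxes \cite{abg}, in the form given in Eqs.~(5) and (6) of Ref.~\cite{cd}, correspond to
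\begin{align}
W_{\tilde g\tilde g}&=\frac{\alpha_3^2}{36}\left(11\gamma_3^2-4|\sigma_3|^2\right),\qquad
W_{\tilde w\tilde w}=\frac{\alpha_2^2}{32}\left(\gamma_2^2-2|\sigma_2|^2\right),\nonumber\\
W_{\tilde g\tilde w}&=\frac{\alpha_2\alpha_3}{12}\left(\gamma_2\gamma_3-2\,\re\sigma_2\sigma_3^*\right).
\end{align}
The terms with $\sigma_A$ come from the Majorana boxes, where the masses enter as $M_AM_B^*$. The bino is included by replacing the squared neutral charge $\alpha_2/4$ with $\alpha_Y/36$. As a check, $W_{\tilde g\tilde g}$ gives $F=\alpha_3^2/(216\,\tilde m^6)$ at $|M_3|=\tilde m$, in agreement with Ref.~\cite{ggms}.

\subsection{Chargino contributions}

The chargino couples to the up squarks, whose LL matrix is $\M^u=V\M V^\dagger$, with $V$ the CKM matrix. The CKM factors at the vertices undo this rotation, so Eq.~(\ref{master}) holds with the same $\M$. Here gaugino--higgsino mixing can be kept exactly. If $v_k$ is the wino component of the $k$th chargino,
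\be
W_\chi=\frac{\alpha_2^2}{8}\left(\sum_{k=1,2}\frac{|v_k|^2\,t}{t+m_{\chi_k}^2}\right)^2\geq0 .
\label{Wchi}
\ee
The corresponding $F$ is the coefficient of the LL term of $C_1^\chi$ in Ref.~\cite{gk}. To first order in the Cabibbo angle $\lambda$, our $\Delta_{31}/\tilde m^2$ is the combination of $(\delta^u_{LL})_{31}$ and $\lambda(\delta^u_{LL})_{32}$ whose square appears there.

For a pure wino $W_\chi=\alpha_2^2\gamma_2^2/8$, and the sum of all gaugino boxes is
\be
W=\frac12\Big(\sum_Ak_A\gamma_A\Big)^2+\frac{\alpha_3^2}{4}\gamma_3^2+\frac{\alpha_2^2}{8}\gamma_2^2
-\Big|\sum_Ak_A\sigma_A\Big|^2,
\label{Wtot}
\ee
with $(k_1,k_2,k_3)=(\alpha_Y/36,\ \alpha_2/4,\ \alpha_3/3)$. Unlike $W_\chi$, this kernel has no definite sign.

\subsection{Resummation of the mass insertions}

In what follows $(i,j,k)$ and $(a,b,c)$ are permutations of $(1,2,3)$. They label flavours and mass eigenstates respectively. With $D(t)=\prod_a(t+z_a)$, Cramer's rule gives
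\be
(t+\M)^{-1}_{ij}=-\frac{t\,\Delta_{ij}+E_{ij}}{D(t)},\qquad
E_{ij}=\M_{kk}\Delta_{ij}-\Delta_{ik}\Delta_{kj}=-(\adj\M)_{ij},
\ee
where $\adj\M=\M^{-1}\det\M$. Therefore
\be
C_{ij}=q(\Delta_{ij},E_{ij}),\qquad q(x,y)=J_2x^2+2J_1xy+J_0y^2,\qquad
J_n=\int_0^\infty\!\frac{t^nW\,dt}{D^2}.
\label{q}
\ee
The real quadratic form $q$ is the same for the three mesons, and it does not depend on $U$. Its values at $(1,z_c)$ are the loop functions of Eq.~(\ref{TF}):
\be
T_c\equiv q(1,z_c)=T(z_a,z_b).
\ee
A form in two variables is a product of two linear factors. There are two cases.

\medskip\noindent
{\bf Case A:} $J_1^2\geq J_0J_2$. Then $q=(\rho_+x+\tau_+y)(\rho_-x+\tau_-y)$ with real coefficients. The Hermitian matrices
\be
X=\rho_+\M-\tau_+\adj\M,\qquad Y=\rho_-\M-\tau_-\adj\M
\ee
satisfy $C_{ij}=X_{ij}Y_{ij}$.

\medskip\noindent
{\bf Case B:} $J_1^2<J_0J_2$. Then $q=J_0(y+ux)(y+u^*x)$, where
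\be
u=\frac{J_1+i\sqrt{J_0J_2-J_1^2}}{J_0}.
\ee
The matrices $Y=u\M-\adj\M$ and $X=J_0Y$ satisfy $C_{ij}=X_{ij}(Y^\dagger)_{ij}$.

\medskip
In both cases $X$ and $Y$ are functions of $\M$, and
\be
|C_{ij}|=|X_{ij}Y_{ji}| .
\label{fact}
\ee
The $a$th eigenvalue of $\rho\M-\tau\,\adj\M$ is $\rho z_a-\tau z_bz_c$. It differs from the $b$th by $(z_a-z_b)(\rho+\tau z_c)$. Hence the eigenvalues $x_a$, $y_a$ of $X$, $Y$ obey
\be
(x_a-x_b)(y_a-y_b)=(z_a-z_b)^2\kappa_c,\qquad
\kappa_c=\begin{cases}T_c&\text{in case A,}\\ J_0\,(z_c+u)^2&\text{in case B.}\end{cases}
\label{kappa}
\ee
In case B one has $T_c=J_0|z_c+u|^2$, so that $|\kappa_c|=|T_c|$ in both cases.

\section{Constraints from $K$, $B_d$ and $B_s$ mixing}

\subsection{The optimal inequality}

Let us fix a flavour $i$, and call $p_a=|U_{ia}|^2$ its content in the mass eigenstates. Since $\sum_ap_a=1$, any two functions of $\M$ satisfy
\begin{align}
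\sum_{j\neq i}X_{ij}Y_{ji}&=(XY)_{ii}-X_{ii}Y_{ii}
=\sum_ap_ax_ay_a-\sum_{a,b}p_ap_bx_ay_b\nonumber\\
&=\sum_{a<b}p_ap_b(x_a-x_b)(y_a-y_b).
\label{cov}
\end{align}
Taking $X=Y=\M$ we find
\be
\Delta_i^2\equiv|\Delta_{ij}|^2+|\Delta_{ik}|^2=\sum_c\omega_c,\qquad
\omega_c=p_ap_b(z_a-z_b)^2\geq0 .
\label{row}
\ee
Taking instead the matrices of section 2.3, and using Eqs.~(\ref{fact}) and (\ref{kappa}) with the triangle inequality, we obtain
\be
|C_{ij}|+|C_{ik}|\;\geq\;\Big|\sum_c\omega_c\,\kappa_c\Big| .
\label{sumrule}
\ee
If $\Delta_i\neq0$, the number $\sum_c\omega_c\kappa_c/\Delta_i^2$ is a convex combination of the $\kappa_c$. We therefore define
\be
\K=\text{distance from $0$ to the triangle with vertices }\kappa_1,\kappa_2,\kappa_3
\label{Kdef}
\ee
in the complex plane, where the triangle includes its interior and may be degenerate. This proves our main result:
\be
\boxed{\begin{aligned}
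|C_K|+|C_{B_d}|&\geq\K\left(|\Delta_{12}|^2+|\Delta_{13}|^2\right),\\
|C_K|+|C_{B_s}|&\geq\K\left(|\Delta_{12}|^2+|\Delta_{23}|^2\right),\\
|C_{B_d}|+|C_{B_s}|&\geq\K\left(|\Delta_{13}|^2+|\Delta_{23}|^2\right).
\end{aligned}}
\label{main}
\ee

\emph{For any three distinct squark masses, $\K$ is the largest constant for which Eq.~(\ref{main}) holds.} To see this, regard $\M$, $X$ and $Y$ as fixed operators. The choice of $U$ is then the choice of an orthonormal flavour basis $e_1,e_2,e_3$. Take $e_i$ with any prescribed $p_a$, and take $e_j$ orthogonal to both $e_i$ and $X^\dagger e_i$, which is always possible in three dimensions. Then $X_{ij}=0$, only one term survives on the left of Eq.~(\ref{cov}), and Eq.~(\ref{sumrule}) is an equality.

Next, $\omega_c=p_1p_2p_3(z_a-z_b)^2/p_c$. Given positive numbers $n_c$, the choice $p_c\propto(z_a-z_b)^2/n_c$ makes $\omega_c\propto n_c$. Thus every point of the triangle can be approached, and the infimum of $(|C_{ij}|+|C_{ik}|)/\Delta_i^2$ is exactly $\K$.

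The bounds are easily transferred to the up--squark insertions of Ref.~\cite{gk}. The quantity $\Delta_i$ is the operator norm of $[\M,P_i]$, where $P_i$ projects on the flavour $i$. The top and bottom projectors differ in norm by $\sqrt{1-|V_{tb}|^2}$, and $\M-(z_1+z_3)/2$ has norm $(z_3-z_1)/2$. Hence
\be
\sqrt{|\M^u_{31}|^2+|\M^u_{32}|^2}\leq\sqrt{\frac{|C_{B_d}|+|C_{B_s}|}{\K}}+(z_3-z_1)\sqrt{1-|V_{tb}|^2}.
\ee

\subsection{Bounds for a range of squark masses}

Suppose now that the eigenvalues are only known to lie in a window $m_-^2\leq z_a\leq m_+^2$. Besides the $T_c$ we need
\be
T'=\int_0^\infty\!\frac{W\,dt}{(t+z_1)(t+z_2)^2(t+z_3)},\qquad
T_1T_3-T'^2=(z_3-z_1)^2(J_0J_2-J_1^2).
\label{Tprime}
\ee
The identity follows by writing $T_1$, $T'$ and $T_3$ in terms of the $J_n$. Combining the four squark propagators with Feynman parameters shows that each of $T_1,T_2,T_3,T'$ is an average of $F(z)$ over $[z_1,z_3]$ with a positive weight. For example,
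\be
T(z,z')=6\int_0^1dy\,y(1-y)\,F\big(yz+(1-y)z'\big).
\ee

Assume that $F$ has no zero in the window, and let $F_{\min}$ and $F_{\max}$ be the extreme values of $|F|$ there. The four integrals then have a common sign, and their moduli lie between $F_{\min}$ and $F_{\max}$. In case A we immediately get $\K=\min_c|T_c|$.

In case B let $\theta$ be the angle between $z_1+u$ and $z_3+u$ in the complex plane. Since $T'=J_0\,\re[(z_1+u)(z_3+u^*)]$, we have $\cos\theta=|T'|/\sqrt{T_1T_3}>0$. The direction of $z_2+u$ lies between the other two, so the $\kappa_c$ lie in a sector of opening $2\theta<\pi$. We project them on its bisector. In view of Eq.~(\ref{Tprime}), both cases are then covered by
\be
|C_{ij}|+|C_{ik}|\geq\eta\sum_{a<b}p_ap_b(z_a-z_b)^2|T(z_a,z_b)|,\qquad
\eta=\min\Big(1,\frac{|T'|}{\sqrt{T_1T_3}}\Big).
\label{eta}
\ee
In particular $\K\geq F_{\min}^2/F_{\max}>0$.

Conversely, if $F$ vanishes at a point of the window, then $\K\leq\min_c|T_c|$ tends to zero as the spectrum shrinks to that point. We conclude that \emph{$\K$ is bounded away from zero throughout a mass window if and only if the lowest order function $F$ has no zero in it.} Large mixing and CP phases cannot produce a cancellation in both channels in any other window.

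The estimate can be sharpened if $\re u\geq0$ whenever case B occurs. Each of the following conditions guarantees this.
\begin{enumerate}
\item[(i)] $W\geq0$, as for the chargino box. All the $J_n$ are then positive.
\item[(ii)] $W$ changes sign once, at $t=t_0$, as for the gluino box or for equal $|M_A|$. Then $J_1-t_0J_0$ and $J_2-t_0J_1$ have the same sign. In case B, $J_0$ and $J_2$ have a common sign, and $J_1$ cannot have the opposite one.
\item[(iii)] The function $F_1(z)=\int_0^\infty dt\,t\,W/(t+z)^6$ has the sign of $F$ throughout the window. Indeed $J_1$ is a Feynman parameter average of $F_1$, while $J_0$ has the sign of the $T_c$.
\end{enumerate}
Let then $\re u\geq0$, and put $\zeta=(z_c-z_1)/(z_1+u)$. We have
\be
\re\frac{\kappa_c}{\kappa_1}=\re(1+\zeta)^2\geq1+2\,\re\zeta-|\zeta|^2
=1+\frac{(z_c-z_1)(3z_1-z_c+2\,\re u)}{|z_1+u|^2}.
\ee
For $z_3\leq3z_1$ the right side is at least one. The vertex $\kappa_1$ is then the point of the triangle nearest to the origin, and $\K=|T(z_2,z_3)|$. For wider spectra, with $v=|\mathrm{Im}\,u|$, we use
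\be
\tan\theta=\frac{v\,(z_3-z_1)}{(z_1+\re u)(z_3+\re u)+v^2}\leq\frac{z_3-z_1}{2\sqrt{z_1z_3}} .
\ee
This gives $\cos\theta\geq2\sqrt{z_1z_3}/(z_1+z_3)$, a form of the Kantorovich inequality \cite{hj}. Thus, if $F$ has no zero in the window and one of (i)--(iii) holds,
\be
\K\geq\xi\,F_{\min},\qquad
\xi=\begin{cases}1&\text{if } m_+^2\leq3m_-^2,\\[1mm]
\dfrac{2m_-m_+}{m_-^2+m_+^2}&\text{otherwise.}\end{cases}
\label{window}
\ee
For $m_+^2\leq3m_-^2$ this is the best constant for the window, since it is approached when the spectrum shrinks to the minimum of $|F|$. For the chargino box $F$ is positive and decreasing, so $F_{\min}=F(m_+^2)$. This is the rule stated in the introduction.

\subsection{Numerical results}

We impose the limits
\be
|C_K|\leq10^{-6}\ {\rm TeV}^{-2},\quad|C_{B_d}|\leq10^{-6}\ {\rm TeV}^{-2},\quad|C_{B_s}|\leq10^{-5}\ {\rm TeV}^{-2}.
\label{limits}
\ee
The first is the rounded 95\% range of Ref.~\cite{utfit}. The other two correspond to the 95\% limits $h_d<0.26$ and $h_s<0.12$ of Ref.~\cite{charles} on the ratio of the new amplitude to the SM one. The much stronger limit on $\mathrm{Im}\,C_K$ cannot replace the first of these in a phase independent bound, because a rephasing of $\M$ makes $C_K$ real without changing any $|\Delta_{ij}|$.

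We first consider the chargino box alone, as in Ref.~\cite{gk}. For a pure wino, with $x=|M_2|^2/z$,
\be
F(z)=\frac{\alpha_2^2}{24z^3}\,\frac{1+9x-9x^2-x^3+6x(1+x)\ln x}{(1-x)^5}.
\ee
The resulting bounds are shown in table \ref{t1}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$|M_2|/m_+$&0&1/4&1/2&1\\ \hline\hline
$\sqrt{|\Delta_{12}|^2+|\Delta_{13}|^2}\,/\,m_+^2$&0.22&0.28&0.39&0.68\\ \hline
$\sqrt{|\Delta_{13}|^2+|\Delta_{23}|^2}\,/\,m_+^2$&0.51&0.66&0.92&1.6\\ \hline
\end{tabular}
\end{center}
\caption{Upper bounds from the chargino box, valid to all orders and for arbitrary phases, for $m_+^2\leq3m_-^2$ and $\alpha_2=0.032$. Each entry is to be multiplied by $m_+/(1\ {\rm TeV})$.}
\label{t1}
\end{table}

For $m_+=500$ GeV and $M_2=250$ GeV the first row gives $0.20$. At $\tilde m=500$ GeV and the same $M_2$, Ref.~\cite{gk} quotes $0.23$ and $0.26$ from the real and imaginary parts of $(\delta^u_{LL})_{31}^2$. The small numerical gain is due to the newer data. The essential difference is that the present bound covers two insertions at once, for any value of the third and any spectrum in the window.

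Since Eq.~(\ref{row}) implies $\Delta_i\leq(z_3-z_1)/2$, table \ref{t1} is informative only for $m_+$ below about $1.5$ TeV. Heavier squarks call for the full kernel and a wider spectrum, which we consider in section 5.3.

\section{Light wino scenario}

The gluino box vanishes near $|M_3|=1.5\,\tilde m$, and for heavier gluinos it can cancel the electroweak boxes \cite{cd}. One may therefore ask whether a chargino bound has any meaning when $M_3$ is unknown. We now show that it does if
\be
|M_2|\leq m_-/6 ,
\label{light}
\ee
with no condition on $M_1$, $M_3$ or the phases. For the couplings we assume only $\alpha_3\leq2.7\,\alpha_2$ and $\alpha_Y\leq0.4\,\alpha_2$. These hold from about $1.5$ TeV up to several hundred TeV.

The Cauchy--Schwarz inequality with weights $(1/64,\,15/64,\,3/4)$ gives
\be
\Big|\sum_Ak_A\sigma_A\Big|^2\leq64k_1^2|\sigma_1|^2+\frac{64}{15}k_2^2|\sigma_2|^2+\frac43k_3^2|\sigma_3|^2 .
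\ee
Since $|\sigma_1|^2\leq1/4$, the first term is less than $0.002\,\alpha_2^2$. We drop the bino from the positive part of Eq.~(\ref{Wtot}), set $y=k_3\gamma_3/\alpha_2\geq0$, and use $k_3\leq0.9\,\alpha_2$. The result is
\be
\frac{W}{\alpha_2^2}\geq\frac{49}{12}y^2-\Big(\frac65-\frac{\gamma_2}{4}\Big)y+\frac{203}{480}\gamma_2^2-\frac{4}{15}\gamma_2-0.002 .
\ee
The minimum of the first two terms over $y$ is $-\frac{3}{49}(\frac65-\frac{\gamma_2}{4})^2$. This removes the gluino mass. Rounding the coefficients downwards, we have at every $t$
\be
W\geq\alpha_2^2\,w(\gamma_2),\qquad w(g)=0.419\,g^2-0.230\,g-0.091 .
\ee
The function $w$ is convex, and it is increasing for $g\geq0.28$.

Now $3z^3F(z)$ is the mean of $W$ with the probability density $3z^3/(t+z)^4$. The mean of $\gamma_2$ with this density is, for $x=|M_2|^2/z$,
\be
g(x)=1+3x\left[\frac{\ln x}{(1-x)^4}+\frac{1}{(1-x)^3}+\frac{1}{2(1-x)^2}+\frac{1}{3(1-x)}\right].
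\ee
It decreases with $x$, because $\gamma_2$ does, and $g(1/36)>0.829$. Jensen's inequality then gives, throughout the window,
\be
F(z)\geq\frac{\alpha_2^2\,w(g(x))}{3z^3},\qquad w(g(x))\geq w(0.829)>0.006 .
\ee

In the same way, $20z^4F_1(z)$ is the mean of $W$ with the density $20z^4t/(t+z)^6$. With this density the mean of $1/t$ is $4/z$. As $\gamma_2$ is a convex function of $1/t$, its mean is at least $1/(1+4x)\geq0.9$. Hence $F_1>0$, and condition (iii) is satisfied. From Eq.~(\ref{window}) we conclude that
\be
\K\;\geq\;\xi\,\frac{\alpha_2^2}{3m_+^6}\;w\!\left(g\big(|M_2|^2/m_-^2\big)\right)>0
\label{Klight}
\ee
for every gluino mass, every bino mass and all gaugino phases.

For $|M_2|/m_-=1/6$, $1/10$ and $0$, the factor $w$ is about $0.006$, $0.048$ and $0.098$. The chargino box alone would give $1/8$ in the last case. Thus, for a very light wino, the other gauginos can reduce the constant in Eq.~(\ref{window}) by at most 22\%. In particular, exact cancellations like those of Ref.~\cite{cd} require $|M_2|>m_1/6$. The condition (\ref{light}) is sufficient, and we do not claim that the number $6$ is optimal.

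\section{Specific supersymmetric models}

\subsection{Models with two degenerate squarks}

Suppose that the flavour $i$ involves only two distinct eigenvalues $z$ and $z'$. This happens for all flavours when two squarks are degenerate, as in minimal flavour violation with only the top Yukawa coupling retained. On the relevant subspace
\be
(t+\M)^{-1}=\frac{t+z+z'-\M}{(t+z)(t+z')},
\ee
so that $C_{ij}=T(z,z')\Delta_{ij}^2$ exactly. This is the loop function familiar from two--flavour analyses \cite{raz,gnr}.

The same formula applies to a non--degenerate spectrum when one of the $p_c$ vanishes. Equation~(\ref{sumrule}) is then an equality however $\Delta_i^2$ is shared between the two channels. When $\K=|T_c|$, these configurations therefore saturate Eq.~(\ref{main}) for any ratio of the two amplitudes.

\subsection{Models with large flavour mixing}

We now show that a single observable is not enough once all three generations mix. For the chargino box, the Cauchy--Schwarz inequality puts us in case B. Take three distinct masses, $i=1$ and all $p_a>0$, and choose the flavour basis as in section 3.1 so that $X_{13}=0$. Then $C_{B_d}=0$.

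However, $\Delta_{13}\neq0$. Otherwise $E_{13}$ would vanish as well, and so would $(t+\M)^{-1}_{13}$ for all $t$. This would require $U_{1a}U^*_{3a}=0$ for every $a$, which is impossible if all $p_a>0$. Hence, \emph{for any three distinct squark masses, the chargino box obeys no inequality $|C_{B_d}|\geq c\,|\Delta_{13}|^2$ with $c>0$.}

For a light wino and nearly degenerate squarks, $u\simeq(\frac14+i\frac{\sqrt{15}}{12})\,\tilde m^2$. To leading order the zeros of $C_{B_d}$ are then at
\be
\delta_{13}=\Big(\frac34\pm i\frac{\sqrt{15}}{20}\Big)\delta_{12}\delta_{23}.
\ee

The shift that such terms can produce in the usual limit is bounded to all orders. From Eq.~(\ref{q}),
\be
C_{B_d}=J_0\big[(\M_{22}+u)\Delta_{13}-\Delta_{12}\Delta_{23}\big]\big[(\M_{22}+u^*)\Delta_{13}-\Delta_{12}\Delta_{23}\big].
\ee
One of the two brackets has modulus at most $\sqrt{|C_{B_d}|/J_0}$. Moreover $|\M_{22}+u|\geq\M_{22}$, because $\re u>0$. Finally, Hadamard's inequality $D(t)\leq\prod_i(t+\M_{ii})$ \cite{hj} and $W_\chi\geq0$ give
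\be
J_0|\M_{22}+u|^2=\int_0^\infty\!dt\,\frac{W_\chi\,(t+\M_{22})^2}{D^2}\geq T(\M_{11},\M_{33}).
\ee
Combining these three facts, we obtain
\be
|\Delta_{13}|\leq\sqrt{\frac{|C_{B_d}|}{T(\M_{11},\M_{33})}}+\frac{|\Delta_{12}\Delta_{23}|}{\M_{22}} .
\label{single}
\ee
The first term is the lowest order chargino limit, of the type derived in Ref.~\cite{gk}. That limit therefore holds to all orders when $\Delta_{12}\Delta_{23}=0$. In general, the second line of Eq.~(\ref{main}) bounds the last term by $(|C_K|+|C_{B_s}|)/(2\K\M_{22})$.

\subsection{Models with a split squark spectrum}

As a last example we take a spectrum far outside the range of the MIA,
\be
(m_1,m_2,m_3)=(1.5,\,3,\,6)\ {\rm TeV},\quad |M_3|=3\ {\rm TeV},\quad M_1=M_2,\quad|M_2|=0.75\ {\rm TeV}.
\ee
We use the full kernel (\ref{Wtot}) with $(\alpha_Y,\alpha_2,\alpha_3)=(0.011,0.032,0.081)$, and denote by $\phi$ the relative phase of $M_2$ and $M_3$. The quantities $H_{ab}=(z_a-z_b)^2T(z_a,z_b)$ follow by partial fractions from
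\be
\int_0^\infty\!\frac{t\,dt}{(t+x)(t+y)(t+z)}=\frac{x\ln x}{(x-y)(x-z)}+\text{cyclic}
\ee
and its derivatives. In units of $10^{-6}/z_1$ they are
\be
H_{12}=30.8-17.5\cos\phi,\quad H_{13}=120.4-37.9\cos\phi,\quad H_{23}=32.7-4.4\cos\phi .
\ee
The identity $H_{13}-H_{12}-H_{23}=2(z_2-z_1)(z_3-z_2)T'$ shows that $T'$ is positive, like the $T_c$. Thus Eq.~(\ref{eta}) applies, with
\be
\eta=\min\Big(1,\ \frac{H_{13}-H_{12}-H_{23}}{2\sqrt{H_{12}H_{23}}}\Big).
\ee

For $\phi=0$ we are in case A, and $\K=T_1$. For $\phi=\pi/2$ and $\pi$ we are in case B, with $T_{2,3}/T_1>2.3$ and $\cos2\theta>0.48$. Then $\re(\kappa_c/\kappa_1)\geq(T_c/T_1)\cos2\theta>1$ for $c=2,3$, so that again $\K=T_1$. The bounds are given in table \ref{t2}.

\begin{table}[h]
\begin{center}
\begin{tabular}{|c||c|c|c|c|}
\hline
$\phi$&$\eta$&$|U_{11}U_{13}|^2$&$|U_{12}U_{13}|^2$&$\sqrt{|\Delta_{12}|^2+|\Delta_{13}|^2}\,/\,m_3^2$\\ \hline\hline
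$0$&1&0.055&0.16&0.30\\ \hline
$\pi/2$&0.90&0.042&0.15&0.28\\ \hline
$\pi$&0.86&0.033&0.14&0.26\\ \hline
\end{tabular}
\end{center}
\caption{The factor $\eta$, and upper bounds from $K$ and $B_d$ mixing for the split spectrum, with all gaugino boxes included. Unitarity alone would allow $0.25$, $0.25$ and $0.47$ in the last three columns.}
\label{t2}
\end{table}

\section{Conclusions}

We have studied the gaugino box contributions to $K$, $B_d$ and $B_s$ mixing for a general left--handed squark mass matrix. The three amplitudes are values of a single quadratic form. Its factorization leads to the inequalities (\ref{main}), which hold to all orders in the insertions and have the optimal constant (\ref{Kdef}). They replace the lowest order limits on single LL insertions by simultaneous bounds that require neither degenerate squarks nor the absence of cancellations.

A uniform bound exists in a window of squark masses exactly when the lowest order loop function does not vanish there. This is always so for the chargino box. It is also so for the complete amplitude, with any gluino mass, when the wino is light enough. For the chargino box we have shown that $B_d$ mixing alone can miss a non--zero $\Delta_{13}$, and we have bounded the size of this effect.

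Our results are one--loop statements about the LL sector. They do not cover the right--left insertions that were also considered in Ref.~\cite{gk}, nor cancellations against operators induced by right--handed squark mixing. For a full $6\times6$ mass matrix the quadratic form has more than two variables and does not factorize in general, so a different argument would be needed.

\end{document}
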